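\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\makeatletter
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bull}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
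\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\real}{\mathsf{real}}
\DeclareMathOperator{\Cone}{\mathsf{cone}}

\begin{document}

\title{Contracting Getzler's resolution along a diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X\to S$ be a morphism of quasi-projective complex varieties, and let
$j:\FF(X/S,n)\hookrightarrow X^n/S$ be the open subset of the fibred power on
which the $n$ coordinates are distinct. A partition $J$ of $\{1,\dots,n\}$
determines a diagonal $i(J):\Delta_J\hookrightarrow X^n/S$, on which
coordinates in the same part of $J$ agree. Extending a construction of
Looijenga \cite{Looijenga}, Getzler \cite{Getzler} resolved the sheaf
$j_!j^*\CF$ by an $\Sym_n$-equivariant complex built from the sheaves
$\CF(J)=i(J)_!i(J)^*\CF$. His main theorem is the corresponding statement for
mixed Hodge modules, and more generally for any exact Mackey $2$-functor, with
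each $\CF(J)$ replaced by a \v{C}ech complex. In this paper, we prove that
theorem by writing down a contracting homotopy.

The idea may be seen for $n=3$. Omitting the singletons of a partition, the
complex is
$$
\CF \longrightarrow \CF(12)\oplus\CF(13)\oplus\CF(23) \longrightarrow
\CF(123)^{\oplus2} .
$$
We must show that it is acyclic along $\Delta_{12}$, $\Delta_{13}$ and
$\Delta_{23}$. Nothing changes along $\Delta_{12}$ if we intersect every
diagonal with $\Delta_{12}$. This produces the complex
$$
\CF(12) \longrightarrow \CF(12)\oplus\CF(123)\oplus\CF(123) \longrightarrow
\CF(123)^{\oplus2} ,
$$
whose terms cancel in pairs. The same happens for all $n$, and with any functor
of $J$ in place of $\CF(J)$. In particular, it happens for the \v{C}ech
complexes, on the whole of $X^n/S$ and before passing to a derived category.

Getzler treats sheaves by stratifying $X^n/S$ by partitions and factoring the
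complex on each stratum as a tensor product, by means of a theorem of Orlik and
Solomon \cite{OS}. For mixed Hodge modules, he computes the \v{C}ech complexes
by induction on the size of the cover, and leaves the reader to adapt the rest.
The shortest argument known to us is Petersen's \cite{Petersen}, which applies
to any stratified space. He checks on stalks that a larger complex, indexed by
chains of strata, is a resolution. To recover Getzler's complex from it, he uses
the Cohen--Macaulay property of the partition lattice, and the identification of
its cohomology with the top cohomology of $\FF(\C,n)$. His spectral sequence
respects mixed Hodge structures; Tosteson \cite{Tosteson} found a dual version,
and Dupont and Juteau \cite{DJ} lifted it to motives using derivators.

The proof below is tailored to the complex of \cite{Getzler}, and needs less. It
uses neither the stratification by partitions nor the tensor decomposition, and
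no calculation of the homology of a poset or of a configuration space. Its
ingredients are the Leibniz rule and the exact triangle attached to an open
subset and its complement.

\subsection*{Outline of the paper}
Section 1 contains the homotopy. In Section 2, we illustrate its use with
sheaves of abelian groups. The main theorem, Theorem \ref{main}, is proved in
Section 3, which does not depend on Section 2.

\subsection*{Acknowledgments}
The complexes and the two theorems are Getzler's; \v{C}ech complexes of this
kind go back to Beilinson \cite{Beilinson} and Saito \cite{Saito}. The identity
\eqref{Leibniz} is the classical reason for the acyclicity of the Orlik--Solomon
algebra, and Getzler applies it to the tensor factors on each stratum. The
substitution $J\mapsto J\vee e$ is familiar from Weisner's theorem on M\"obius
functions \cite{Weisner} and from Quillen's conical contractions
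\cite{Quillen}. Complexes like $\CL(\Phi)$, with coefficients in a functor on a
lattice, occur in \cite{CLW,ET,Zakharov}. Lemma \ref{glue} is standard
\cite[\S1.4]{BBD}. Our contribution is to combine the substitution with the
identity, so that the homotopy acts on the whole resolution at once.

\section{Partitions and the Arnold algebra}

\subsection{Partitions}
Let $\Pi$ be the set of partitions of $\{1,\dots,n\}$, ordered so that
$J\preceq K$ when $J$ refines $K$. We write $J\vee K$ for the least upper bound,
$0$ for the partition into singletons, and $r(J)$ for $n$ minus the number of
parts of $J$. An \emph{edge} is a two-element subset $e=\{k,l\}$ of
$\{1,\dots,n\}$. We identify it with the partition whose other parts are
singletons.

\subsection{The Arnold algebra}
Let $A$ be the exterior algebra over $\Z$ on generators $\om_e$ of degree $1$,
one for each edge, modulo the relations
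$$
\om_{kl}\om_{lm}+\om_{lm}\om_{mk}+\om_{mk}\om_{kl}=0 .
$$
Attach to a monomial $\om_{e_1}\dots\om_{e_p}$ the partition
$e_1\vee\dots\vee e_p$, and let $\s(n,J)\subset A$ be the span of the monomials
with partition $J$. The three terms of a relation have the same partition, so
that
$$
A=\bigoplus_{J\in\Pi}\s(n,J) , \qquad \s(n,0)=\Z , \qquad
\om_e\,\s(n,J)\subset\s(n,J\vee e) .
$$
The relation makes $\om_{kl}\om_{lm}$ a multiple of $\om_{km}$. A cycle of edges
in a monomial may thus be shortened until a factor is repeated, and the monomial
is zero. Only forests survive, so $\s(n,J)$ lies in degree $r(J)$.

Let $\p$ be the graded derivation of the exterior algebra with $\p\om_e=1$. It
descends to $A$, because $\p^2=0$ and the left side of the relation is
$\p(\om_{kl}\om_{lm}\om_{mk})$. Since $\p$ deletes edges, its component
$\p_{KJ}:\s(n,K)\to\s(n,J)$ is zero unless $J\preceq K$. By the Leibniz rule,
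\begin{equation} \label{Leibniz}
\p(\om_ea)+\om_e\,\p a=a , \qquad a\in A .
\end{equation}

The group $\s(n,J)^*=\Hom(\s(n,J),\Z)$ is free of finite rank, so
$\s(n,J)^*\otimes M$ is defined for an object $M$ of any additive category.
Arnold \cite{Arnold} showed that $A$ is free as an abelian group and isomorphic
to $H^\bull(\FF(\C,n),\Z)$. Hence $\s(n,J)^*\otimes M$ is the object written
$\Hom(\s(n,J),M)$ in \cite{Getzler}; we need his theorem only to match the two
notations.

\subsection{The complex $\CL(\Phi)$}
Let $\Phi$ be a functor from $\Pi$ to bounded complexes in an additive category,
with structure maps $\Phi(J,K):\Phi(J)\to\Phi(K)$ for $J\preceq K$. Form the
double complex with columns and horizontal differential
$$
\CL^{p,\bull}(\Phi)=\bigoplus_{r(J)=p}\s(n,J)^*\otimes\Phi(J) , \qquad
d=\sum_{J\preceq K}\p_{KJ}^*\otimes\Phi(J,K) .
$$
Denote by $\CL(\Phi)$ its total complex, with differential $d+(-1)^p\delta$,
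where $\delta$ is the differential of $\Phi(J)$. It is filtered by columns, and
projection to the column $p=0$ is a morphism of complexes
$\eps:\CL(\Phi)\to\Phi(0)$.

Given an edge $e$, define a new functor by $\Phi_e(J)=\Phi(J\vee e)$. The
structure maps give a natural transformation $\Phi\to\Phi_e$.

\begin{lemma} \label{homotopy}
The complex $\CL(\Phi_e)$ is contractible.
\end{lemma}
\begin{proof}
Since $\Phi_e(J\vee e)=\Phi_e(J)$, the transpose of multiplication by $\om_e$
defines an operator $h$ on $\CL(\Phi_e)$, with components
$$
\om_e^*\otimes1:\s(n,J\vee e)^*\otimes\Phi_e(J\vee e)\longrightarrow
\s(n,J)^*\otimes\Phi_e(J) .
$$
In each component of $d$ and of $h$, the second factor is a structure map of
$\Phi$. By functoriality, the component of $dh+hd$ from the summand $J$ to the
summand $K$ is therefore
$$
(\om_e\circ\p+\p\circ\om_e)_{KJ}^*\otimes\Phi(J\vee e,K\vee e)
$$
if $J\vee e\preceq K\vee e$, and zero otherwise. By \eqref{Leibniz}, $dh+hd=1$.
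Finally, $h$ commutes with $\delta$ and lowers $p$ by one, so it anticommutes
with $(-1)^p\delta$.
\end{proof}

\section{The resolution for sheaves}

In this section, $X\to S$ is a continuous map of locally compact Hausdorff
spaces, and $\CF$ is a sheaf of abelian groups on $X^n/S$. Getzler's complex is
$\CL(\Phi)$, where $\Phi(J)=i(J)_!i(J)^*\CF$ and the structure maps are given by
restriction. Its term of degree $0$ is $\CF$.

\begin{theorem} \label{sheaves}
The sequence $0\to j_!j^*\CF\to\CL^0(\Phi)\to\CL^1(\Phi)\to\cdots$ is exact.
\end{theorem}
\begin{proof}
The space $X^n/S$ is the union of $\FF(X/S,n)$ and the diagonals $\Delta_e$. On
$\FF(X/S,n)$, the sequence reduces to the identity map of $j^*\CF$. On
$\Delta_e$, the sheaf $j_!j^*\CF$ is zero, and $\Phi\to\Phi_e$ is an
isomorphism, since $\Delta_J\cap\Delta_e=\Delta_{J\vee e}$. Now apply Lemma
\ref{homotopy}.
\end{proof}

\section{The resolution for exact Mackey $2$-functors}

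We return to quasi-projective complex varieties, which need not be irreducible,
and abbreviate $X^n/S$ to $Y$. Subvarieties are locally closed.

\subsection{The axioms}
Let $\D$ be an exact Mackey $2$-functor. We use only the following part of the
definition in \cite{Getzler}. Each variety $T$ has a triangulated category
$\D(T)$ with a $t$-structure. Each immersion $f$ has exact, right $t$-exact
functors $f^\bull$ and $f_\bull$, compatible with composition. If
$v:V\hookrightarrow T$ is open and $i$ is the inclusion of its complement, then
$(v_\bull,v^\bull)$ and $(i^\bull,i_\bull)$ are adjoint pairs, $v_\bull$ and
$i_\bull$ are fully faithful, and the adjunction maps lie in an exact triangle
\begin{equation} \label{triangle}
v_\bull v^\bull\CG\longrightarrow\CG\longrightarrow i_\bull i^\bull\CG
\longrightarrow v_\bull v^\bull\CG[1] .
\end{equation}
(In particular, $\D(\emptyset)=0$.) If the morphism $v$ is affine, then
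$v_\bull$ is $t$-exact. The principal example is the bounded derived category of
mixed Hodge modules \cite{Saito}, with $f_\bull=f_!$ and $f^\bull=f^*$.

Let $t:T\hookrightarrow Y$ be a subvariety. We say that an object $\CG$ of
$\D(Y)$ \emph{vanishes on} $T$ if $t^\bull\CG=0$, and that a morphism is
\emph{invertible on} $T$ if its cone vanishes on $T$. For $T$ open or closed,
\emph{off} $T$ means on $Y\setminus T$.

\begin{lemma} \label{glue}
\begin{enumerate}
\item If $\CG$ vanishes on $T_1,\dots,T_m$, each open or closed in $Y$, then it
vanishes on every subvariety $T\subset T_1\cup\dots\cup T_m$.
\item Let $v:V\hookrightarrow Y$ be open, and let $\CF$ be an object of $\D(Y)$.
The counit $\eta:v_\bull v^\bull\CF\to\CF$ is invertible on $V$, and its source
vanishes off $V$. If $\eps:\CG\to\CF$ also has these two properties, there is a
unique $\tilde\eta:v_\bull v^\bull\CF\to\CG$ with $\eps\tilde\eta=\eta$, and it
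is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The object $\CG$ vanishes on $T\cap T_m$ and, by induction on $m$, on
$T\setminus T_m$. One of these is open in $T$ and the other is its complement,
so \eqref{triangle} applies.

(ii) By \eqref{triangle}, an object vanishes off $V$ exactly when its counit is
an isomorphism. As $v_\bull$ is fully faithful, this is so for
$v_\bull v^\bull\CF$, and $v^\bull\eta$ is an isomorphism. If $v^\bull\eps$ is
an isomorphism, then $\tilde\eta$ exists and is unique by adjunction. It is
$(v_\bull v^\bull\eps)^{-1}$ followed by the counit of $\CG$, and so is an
isomorphism when $\CG$ vanishes off $V$.
\end{proof}

\subsection{Realization}
Let $\CA$ be the heart of $\D(Y)$. Getzler's theorem is stated in terms of the
realization functor $\real:D^b(\CA)\to\D(Y)$ of \cite[\S3.1]{BBD}, which we take
as given, as he does. It is an exact functor extending the inclusion of $\CA$,
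compatible with automorphisms of $Y$; for mixed Hodge modules, it is the
identity. We apply the words ``vanishes'' and ``invertible'' to bounded
complexes in $\CA$ by way of their realizations. Since $t^\bull\real$ is exact,
if two terms of a short exact sequence of complexes vanish on $T$, so does the
third. In particular, \emph{a finitely filtered complex vanishes on $T$ if its
graded pieces do.}

{}From now on, $\CF$ is a bounded complex in $\CA$, and we denote its
realization by the same letter. This includes every object of the bounded
derived category of mixed Hodge modules. Some such presentation of $\CF$ is
needed for $\real$ to be defined on the resolution; Remark \ref{general} shows
that any other would serve equally well.

Call an open subset $v:V\hookrightarrow Y$ \emph{admissible} if the morphism $v$
is affine. Finite intersections of admissible subsets are admissible. The
functor $v^\bull$ is left as well as right $t$-exact, being right adjoint to
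$v_\bull$. For admissible $V$, applying $v_\bull v^\bull$ to each term of $\CF$
thus gives a complex $\CF_V$ in $\CA$. If $W\subset V$, there is by adjunction a
unique map $\CF_W\to\CF_V$ commuting with the counits to $\CF$. Filtering by the
degree in $\CF$, we see from Lemma \ref{glue}~(ii) that
\begin{equation} \label{support}
\text{$\CF_V$ vanishes off $V$, and $\CF_V\to\CF$ is invertible on $V$.}
\end{equation}

\subsection{\v{C}ech complexes}
Let $\CV$ be a finite set of admissible subsets of $Y$, and let $Z(\CV)$ be the
complement of their union. For $I\subset\CV$, put $\CF_I=\CF_W$, where $W$ is
the intersection of the members of $I$; thus $\CF_\emptyset=\CF$. Let $\CC(\CV)$
be the total complex of
$$
\cdots\longrightarrow\bigoplus_{|I|=2}\CF_I\longrightarrow
\bigoplus_{|I|=1}\CF_I\longrightarrow\CF ,
$$
with $\CF_I$ in column $-|I|$ and the usual alternating sums as differentials.
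(To fix the signs without ordering $\CV$, tensor $\CF_I$ with the top exterior
power of $\Z^I$.) In the notation of \cite{Getzler}, this is
$\Cone(\CC_\bull(Y,\CV,\CF)\to\CF)$. If $\CV\subset\CW$, then $\CC(\CV)$ is a
subcomplex of $\CC(\CW)$.

\begin{lemma} \label{Cech}
\begin{enumerate}
\item The complex $\CC(\CV)$ vanishes off $Z(\CV)$.
\item If $\CV\subset\CW$, then $\CC(\CW)/\CC(\CV)$ vanishes off $Z(\CV)$ and on
$Z(\CW)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{glue}~(i), it suffices to show that $\CC(\CV)$ vanishes on
each $V\in\CV$. Filter it by the cardinality of $I\setminus\{V\}$. The graded
pieces are sums of shifted cones of maps $\CF_{W\cap V}\to\CF_W$. By
\eqref{support}, such a map is invertible on $W\cap V$, where both sides map
isomorphically to $\CF$, and off $W$, where both sides vanish. These two sets
cover $V$.

(ii) Off $Z(\CV)$, both complexes vanish by (i). The columns of the quotient are
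sums of complexes $\CF_I$ with $\emptyset\ne I\subset\CW$, and these vanish on
$Z(\CW)$ by \eqref{support}.
\end{proof}

\subsection{The resolution}
Let $\CU$ be a finite cover of $\FF(X/S,2)$ by open subsets whose inclusions in
$X^2/S$ are affine. With $\pi_{kl}:Y\to X^2/S$ the projection to the coordinates
$(k,l)$, put
$$
\CU(J)=\{\pi_{kl}^{-1}(U)\mid\text{$U\in\CU$, and $k\ne l$ lie in the same part
of $J$}\} .
$$
These subsets are admissible, since a base change of an affine morphism is
affine. The set $\CU(J)$ increases with $J$, and $Z(\CU(J))=\Delta_J$. We obtain
a functor
$$
\Phi(J)=\CC(\CU(J)) , \qquad\text{with}\quad \Phi(0)=\CF .
$$
Getzler's double complex $\CL_\CU^{\bull,\bull}(X/S,n,\CF)$ is by definition
$\CL^{\bull,\bull}(\Phi)$. Its coaugmentation is the counit
$\eta:j_\bull j^\bull\CF\to\CF$, whose target is the column $p=0$.

Suppose that $\CF$ is $\Sym_n$-equivariant. By Lemma \ref{glue}~(ii), applied
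term by term, the action of a permutation $\sigma$ on $\CF$ lifts uniquely to an
isomorphism $\sigma^\bull\CF_{\sigma V}\cong\CF_V$. Moreover,
$\sigma\CU(J)=\CU(\sigma J)$, and the action $\om_e\mapsto\om_{\sigma e}$ on $A$
commutes with $\p$. Thus $\CL(\Phi)$ and $\eps:\CL(\Phi)\to\CF$ are equivariant.

\begin{theorem}[Getzler] \label{main}
The coaugmentation induces an isomorphism
$$
\tilde\eta:j_\bull j^\bull\CF\longrightarrow
\real\bigl(\Tot\CL_\CU^{\bull,\bull}(X/S,n,\CF)\bigr)
$$
in $\D(X^n/S)$, namely the unique morphism with $\eps\tilde\eta=\eta$. It is
natural in $\CF$, and is $\Sym_n$-equivariant if $\CF$ is.
\end{theorem}
\begin{proof}
We check that $\eps:\CL(\Phi)\to\CF$ has the two properties in Lemma
\ref{glue}~(ii), for $V=\FF(X/S,n)$.

The columns of the kernel of $\eps$ are sums of complexes $\Phi(J)$ with
$J\ne0$. By Lemma \ref{Cech}~(i), these vanish off $\Delta_J$, and hence on
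$\FF(X/S,n)$. Thus $\eps$ is invertible on $\FF(X/S,n)$.

For an edge $e$, consider the exact sequence of complexes
$$
0\longrightarrow\CL(\Phi)\longrightarrow\CL(\Phi_e)\longrightarrow
\CL(\Phi_e/\Phi)\longrightarrow0 .
$$
The middle term is contractible by Lemma \ref{homotopy}. The columns of the last
term are sums of complexes $\Phi(J\vee e)/\Phi(J)$. By Lemma \ref{Cech}~(ii),
these vanish off $\Delta_J$ and on $\Delta_{J\vee e}=\Delta_J\cap\Delta_e$, and
hence on $\Delta_e$ by Lemma \ref{glue}~(i). Therefore $\CL(\Phi)$ vanishes on
each $\Delta_e$, and so on their union, which is the complement of $\FF(X/S,n)$.

It follows that $\tilde\eta$ exists, is unique, and is an isomorphism. It is
natural and equivariant because it is composed of $(j_\bull j^\bull\eps)^{-1}$
and a counit, which have these properties.
\end{proof}

\begin{remark}
We did not have to identify the columns, but this is now immediate. By Lemma
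\ref{Cech}, the complex $\Phi(J)$ vanishes off $\Delta_J$, and
$\CF=\CC(\emptyset)\to\Phi(J)$ is invertible on $\Delta_J$. Hence
$\real\Phi(J)\cong i(J)_\bull i(J)^\bull\CF$ by \eqref{triangle}. For mixed
Hodge modules, the filtration by columns gives Getzler's spectral sequence of
mixed Hodge structures
$$
E_1^{pq}=\bigoplus_{r(J)=p}\s(n,J)^*\otimes H^q_c(\Delta_J,i(J)^*\CF)
\Longrightarrow H^{p+q}_c(\FF(X/S,n),j^*\CF) .
$$
\end{remark}

\begin{remark} \label{general}
The $t$-structure served only to provide the functor $\real$ and complexes
$\CF_V$ satisfying \eqref{support}, and all of our exact sequences of complexes
split in each degree. The proof therefore applies unchanged to an arbitrary
object $\CF$ of $\D(Y)$, with any other means of realizing its resolution. One
may take for $\CA$ any additive category, for $\real$ any exact functor from its
bounded homotopy category to $\D(Y)$, and for $V\mapsto\CF_V$ any diagram of
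bounded complexes in $\CA$ whose realization is $V\mapsto v_\bull v^\bull\CF$.
The isomorphism is equivariant whenever these data are.
\end{remark}

\end{document}
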